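\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}\par\nopagebreak}

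\begin{document}

\title{A short proof of the Gaussian Free Field limit for gradient models
with monotone non-convex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buchholz, Cotar and Schweiger proved that an even potential with
$V'(s)\ge\alpha s$ on $[0,\infty)$ and $V''\ge-M$ is a log-mixture of even,
uniformly convex potentials with controlled second derivatives. For bounded
$V''$ they deduced that, at any temperature, every tempered ergodic gradient
Gibbs measure with zero tilt scales to a Gaussian Free Field. We give short,
self-contained proofs of both results.

The mixture is obtained without iteration, as the product of two explicit
mixtures, with the error absorbed by spare convexity. The scaling limit is
obtained from the finite-dimensional Helffer--Sj\"ostrand formula and weak
compactness in a Hilbert space. It needs no Langevin dynamics, uniqueness
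theorem, heat kernel estimate or invariance principle.
\end{abstract}

\tableofcontents

\section{Introduction}

A gradient interface model describes a random surface through heights
$(\phi(x))_{x\in\Z^d}$ whose law is formally
\[
\frac1Z\exp\Big(-\beta\sum_{x\in\Z^d}\sum_{i=1}^d
V\big(\phi(x+e_i)-\phi(x)\big)\Big)\prod_{x\in\Z^d}\d\phi(x).
\]
For a very wide range of even potentials $V$, the fluctuations on large scales
are expected to be those of a Gaussian Free Field (GFF). Naddaf and Spencer
\cite{NS} proved this when $0<c\le V''\le C$, and Biskup and Spohn \cite{BS}
when $\e^{-\beta V}$ is a mixture of centred Gaussians with variances bounded
above and below.

Buchholz, Cotar and Schweiger \cite{BCS} recently found a common
generalisation. They write $\e^{-V}$ as a mixture of uniformly log-concave
functions, and they prove the scaling limit for all such mixtures. The purpose
of this paper is to simplify both halves of their argument. The theorems below
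are theirs, as is the plan of conditioning on the mixture variables in order
to use convexity. All hypotheses on $V$ that follow are stated for $\beta=1$.
Those of Theorem~\ref{t:decomp} and Corollary~\ref{c:main} are preserved by
$V\mapsto\beta V$, so this covers every temperature.

\subsection{Decomposition of \texorpdfstring{$\alpha$}{alpha}-monotone potentials}

\subsubsection*{The decomposition}

\begin{definition}
Let $\alpha>0$. An even $V\in C^1(\R)$ is \emph{$\alpha$-monotone} if
$V'(s)\ge\alpha s$ for $s\ge0$. A potential $V\colon\R\to\R$ is a
\emph{strongly log-concave log-mixture of quadratic growth} if
\begin{equation}\label{e:mixture}
\e^{-V(s)}=\int_K\e^{-V_\kappa(s)}\rho(\d\kappa),\qquad
0<c_V\le V_\kappa''\le C_V<\infty,
\end{equation}
for a measure space $(K,\mathcal K,\rho)$ and a jointly measurable family of
even functions $V_\kappa\in C^2(\R)$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{BCS}}]\label{t:decomp}
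Let $V\in C^2(\R)$ be even and $\alpha$-monotone with $V''\ge-M$ for some
$M>0$, and let $0<\zeta<1$. There are a constant $C$ and countably many even
functions $V_\kappa\in C^2(\R)$ such that
\[
\e^{-V}=\sum_\kappa\e^{-V_\kappa},\qquad
(1-\zeta)\alpha\le V_\kappa''(s)\le C\max(1,V''(s))
\quad\text{for all }\kappa\text{ and }s.
\]
In particular \eqref{e:mixture} holds whenever $V''$ is also bounded above.
\end{theorem}

\subsubsection*{Outline of the proof}

The proof in \cite{BCS} removes one convex component at a time and controls
the remainder through infinitely many steps. We use instead that an
approximate decomposition is enough. If the error in the potential has second
derivative at least $-\sigma$, it can be added to every component, at a cost
of $\sigma$ in convexity.

For large $|s|$ we multiply $\e^{-V}$ by a Gaussian partition of unity, which
makes each piece log-concave. (This device is familiar, see for instance
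\cite{BB}.) We then make each piece even by replacing it with a constant to
the left of its maximum and reflecting. The mass added in this way has an
explicit formula, and it is negligible because $V'(s)\to\infty$. What remains
is a potential that is convex outside a compact set. To treat it, we convolve
a layer-cake decomposition, like the one in \cite[Proposition 1.4]{BCS}, with
a narrow Gaussian.

\subsection{Application to gradient interface models}

\subsubsection*{The results on gradient models}

Write $\eta(x,i)=\phi(x+e_i)-\phi(x)$. We call a gradient Gibbs measure
\emph{admissible} if it is shift-invariant, ergodic, tempered and has zero
tilt. These terms are recalled in Section~\ref{s:notation}.

\begin{theorem}[{\cite[Theorem 1.5]{BCS}}]\label{t:limit}
Let $d\ge2$, let $V$ satisfy \eqref{e:mixture}, and let $\mu$ be an admissible
gradient Gibbs measure for $V$. There is a symmetric positive definite matrix
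$q$ such that, for all $f\in C_c^\infty(\R^d,\R^d)$ and $\lambda\in\R$, the
variables
\[
F_\eps=\eps^{d/2}\sum_{x\in\Z^d}\sum_{i=1}^df_i(\eps x)\,\eta(x,i)
\]
satisfy
\begin{equation}\label{e:limit}
\lim_{\eps\to0}\E_\mu\,\e^{\lambda F_\eps}=\e^{\lambda^2\fQ_f/2},\qquad
\fQ_f=\big(\dv f,(-Q)^{-1}\dv f\big)_{L^2(\R^d)},\quad Q=\dv(q\grad).
\end{equation}
Hence $F_\eps$ converges in law to $\mathcal N(0,\fQ_f)$.
\end{theorem}

The next result shows that such measures exist, and gives the a priori bound
needed for Theorem~\ref{t:limit}.

\begin{theorem}[{cf.\ \cite[Theorem 1.6]{BCS}}]\label{t:exist}
Let $d\ge2$ and let $V$ satisfy \eqref{e:mixture}.
\begin{itemize}
\item[(a)] An admissible gradient Gibbs measure for $V$ exists.
\item[(b)] For every admissible $\mu$ and every finitely supported function
$g$ on the bonds,
\begin{equation}\label{e:subgauss}
\E_\mu\exp\Big(\sum_bg(b)\eta(b)\Big)
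\le\exp\Big(\frac1{2c_V}\sum_bg(b)^2\Big).
\end{equation}
\end{itemize}
\end{theorem}

Together, the three theorems give the following.

\begin{corollary}[{\cite[Corollary 1.8]{BCS}}]\label{c:main}
Let $d\ge2$ and let $V\in C^2(\R)$ be even and $\alpha$-monotone, with $V''$
bounded. Then admissible gradient Gibbs measures for $V$ exist, and each of
them satisfies \eqref{e:limit} for some symmetric positive definite $q$.
\end{corollary}

\subsubsection*{Earlier work}

For uniformly convex $V$, Funaki and Spohn \cite{FS} showed that the tilt
determines the tempered ergodic gradient Gibbs measure, and Giacomin, Olla and
Spohn \cite{GOS} extended the theorem of \cite{NS} to all tilts. Small
non-convex perturbations at high temperature are treated in \cite{CD}. For
mixtures of Gaussians, Biskup and Koteck\'y \cite{BK} showed that several
admissible measures can coexist, so $q$ must be allowed to depend on $\mu$.
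Sellke \cite{Sel} proved localisation in $d\ge3$ for a class that contains the
$\alpha$-monotone potentials.

The proof of Theorem~\ref{t:limit} in \cite{BCS} follows the dynamical
approach of \cite{GOS}. It constructs the infinite-volume Langevin dynamics
and proves that it is ergodic in time. It also relies on a uniqueness theorem
for disordered gradient Gibbs measures \cite{CK}, annealed gradient bounds for
heat kernels \cite{DD}, and a quenched invariance principle \cite{ACDS}. We
use none of these, and no result of \cite{BCS}.

\subsubsection*{Outline of the proofs}

As in \cite{BK,BS,BCS}, we attach a variable $\kappa(b)$ to each bond
(Section~\ref{s:extended}). Given $\kappa$ and the configuration outside a
box, the law inside the box is uniformly log-concave. The formula of Helffer
and Sj\"ostrand \cite{HS} and the inequality of Brascamp and Lieb \cite{BL}
therefore apply to it (Section~\ref{s:HS}). We only ever use these
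finite-dimensional conditional laws.

The first point is that the conditional mean of $\eta(b)$ tends to zero as the
box grows (Section~\ref{s:exist}). This replaces the uniqueness theorem. The
mean vanishes for flat boundary data by symmetry, and it is a Lipschitz
function of the boundary data in the Dirichlet norm. At zero tilt the boundary
data have an extension whose energy is of smaller order than the volume. The
use of such sublinearity to compare boundary conditions goes back to
\cite{FS}.

The second point is the differential equation of \cite{NS} for the Laplace
transform of $F_\eps$ (Section~\ref{s:limit}). Like \cite{NS,AW}, we view the
Helffer--Sj\"ostrand equation as an elliptic equation to be homogenised. We
solve it with $\e^{\lambda F_\eps}$ as the datum, so that only the
\emph{expectation} of the solution has to be identified. Weak compactness
suffices for this. Our tools are the corrector of \cite{PV} and two-scale
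convergence in the mean \cite{BMW}, in the unfolded form of \cite{NV}. The
little that we need of them is proved below.

\subsection{Scope}

The constant in Theorem~\ref{t:decomp} depends on $V$ and $\zeta$, as in
\cite[Theorem 1.3]{BCS}. We do not track this dependence, as
\cite[Theorem 2.1]{BCS} does. Nor do we revisit the further results of that
paper, such as the decay of covariances, the Poincar\'e inequalities, or the
case $d=1$ of Theorem~\ref{t:exist}.

\section{Decomposition of monotone potentials}\label{s:decomp}

We write $x_\pm=\max(\pm x,0)$, and $\gamma_v$ for the centred Gaussian
density with variance $v$. Theorem~\ref{t:decomp} rests on two approximation
lemmas.

\begin{lemma}\label{l:far}
Let $\sigma,L>0$, and let $U\in C^2(\R)$ be even and $\sigma$-monotone with
$U''\ge-L/2$. There are even $C^2$ functions $B,B_0,B_1,\dots$ with
$\e^{-B}=\sum_n\e^{-B_n}$ such that
\begin{itemize}
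\item[(a)] $-\sigma\le B_n''\le U''+L$ for all $n$;
\item[(b)] $B'(t)\le U'(t)+\sigma t$ for $t\ge0$;
\item[(c)] $-\sigma\le(U-B)''\le(U'')_++\sigma$ outside a compact set.
\end{itemize}
\end{lemma}

\begin{lemma}\label{l:near}
Let $\sigma>0$. Let $P\in C^2(\R)$ be even and non-decreasing on $[0,\infty)$,
with $P''\ge0$ outside a compact set. There are a constant $C$, an even $C^2$
function $A$, and countably many even $C^2$ functions $A_j$ such that
\[
\e^{-A}=\sum_j\e^{-A_j},\qquad 0\le A_j''\le C,\qquad
-\sigma\le(P-A)''\le(P'')_++\sigma .
\]
\end{lemma}

We first show how they imply the theorem.

\begin{proof}[Proof of Theorem~\ref{t:decomp}]
Put $\sigma=\zeta\alpha/4$. Apply Lemma~\ref{l:far} to
$U=V-(\alpha-\sigma)t^2/2$ with $L=2(M+\alpha)$. By (b) and (c), the function
$P=U-B+\sigma t^2/2$ satisfies the assumptions of Lemma~\ref{l:near}. By (c)
and continuity, $P''\le(V'')_++C$ on all of $\R$. Define
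\[
V_{j,n}=A_j+B_n+(P-A)+(\alpha-2\sigma)t^2/2 .
\]
Since $V=B+P+(\alpha-2\sigma)t^2/2$, we have
$\sum_{j,n}\e^{-V_{j,n}}=\e^{-V}$. Adding the bounds on the four terms gives
$(1-\zeta)\alpha=\alpha-4\sigma\le V_{j,n}''\le2(V'')_++C'$, with $C'$
independent of $j$ and $n$.
\end{proof}

\subsection{The region of large slopes}

\begin{proof}[Proof of Lemma~\ref{l:far}]\leavevmode

\step{Step 1: Construction}
For $a\in\R$ define $W_a$ by $\e^{-W_a(t)}=L\gamma_L(L(t-a))\,\e^{-U(t)}$.
Then
\[
W_a'(t)=U'(t)+L(t-a),\qquad W_a''=U''+L\ge L/2 .
\]
Let $t_0=\sqrt L/\sigma$ and choose $a_0$ so that $W_{a_0}'(t_0)=0$. For
$a\ge a_0$ the minimiser $m(a)$ of $W_a$ is at least $t_0$, and we set
$\bar W_a(t)=W_a(\max(|t|,m(a)))$. This function is even, and constant on
$[-t_0,t_0]$. For $t\ge0$,
\begin{equation}\label{e:flat}
\bar W_a'(t)=(W_a'(t))_+,\qquad
\e^{-\bar W_a(t)}=\e^{-W_a(t)}+\int_t^\infty(W_a'(s))_-\,\e^{-W_a(s)}\,\d s .
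\end{equation}
Split $[a_0,\infty)$ into intervals $I_0,I_1,\dots$ of length $\sqrt\sigma/L$,
and define
\[
\e^{-B}=\int_{a_0}^\infty\e^{-\bar W_a}\,\d a,\qquad
\e^{-B_n}=\int_{I_n}\e^{-\bar W_a}\,\d a .
\]

\step{Step 2: A formula for $B$}
Let $Y$ have density $\gamma_L$, and put $y_t=L(t-a_0)$. The substitution
$y=L(t-a)$ gives, for measurable $k\ge0$,
\begin{equation}\label{e:subst}
\int_{a_0}^\infty k(W_a'(t))\,\e^{-W_a(t)}\,\d a
=\e^{-U(t)}\,\E\big[k(U'(t)+Y)\,\1_{Y\le y_t}\big].
\end{equation}
If $t\ge t_0$ and $Y>y_t$, then $U'(t)+Y>W_{a_0}'(t)\ge0$. So for $t\ge t_0$
and $k(x)=x_-$ the indicator can be dropped. With $\Psi(x)=\E(x+Y)_-$,
integrating \eqref{e:flat} over $a$ yields, for $t\ge t_0$,
\begin{equation}\label{e:B}
\e^{U-B}=p+r,\qquad p(t)=\P(Y\le y_t),\qquad
r(t)=\e^{U(t)}\int_t^\infty\e^{-U(s)}\,\Psi(U'(s))\,\d s .
\end{equation}
For $x\ge0$ we have $\Psi(x)\le\E[Y\1_{Y>x}]\le\sqrt L\,\e^{-x^2/(2L)}$. The
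function $J=U+(U')^2/(2L)$ satisfies $J'=U'(1+U''/L)\ge\sqrt L/2$ on
$[t_0,\infty)$. Therefore
\begin{equation}\label{e:r}
r(t)\le\sqrt L\,\e^{U(t)}\int_t^\infty\e^{-J(s)}\,\d s
\le2\,\e^{-U'(t)^2/(2L)}\qquad(t\ge t_0).
\end{equation}
In particular $B$ is finite.

On $[0,\infty)$, the function $-(\e^{-\bar W_a})'=(W_a')_+\e^{-W_a}$ is locally
Lipschitz, with bounds that are integrable in $a$. It is $C^1$ near any given
$t$ for all but one value of $a$. By dominated convergence, $B$ and the $B_n$
are $C^2$, and we may differentiate twice under the integrals defining them.

\step{Step 3: Proof of (a) and (b)}
Fix $t\ge0$, and let $\langle\cdot\rangle$ denote the average over $a\in I_n$
with weight proportional to $\e^{-\bar W_a(t)}$. Then
\[
B_n''=\langle\bar W_a''\rangle
-\big(\langle(\bar W_a')^2\rangle-\langle\bar W_a'\rangle^2\big).
\]
Here $\bar W_a''$ equals $0$ or $U''+L$. The slopes $\bar W_a'(t)$ with
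$a\in I_n$ differ by at most $\sqrt\sigma$, so their variance is at most
$\sigma$. This proves (a).

On $[0,t_0]$ we have $B'=0$. For $t\ge t_0$, \eqref{e:subst} and \eqref{e:B}
give
\[
B'=\frac{\E[(U'+Y)_+\1_{Y\le y_t}]}{p+r}
\le U'+\E[Y_+\mid Y\le y_t]\le U'+\E Y_+\le U'+\sqrt L\le U'+\sigma t,
\]
which is (b).

\step{Step 4: Proof of (c)}
Differentiating $r$, we find
\[
r'=U'r-\Psi(U'),\qquad r''=\big(r+\P(Y>U')\big)U''+U'r' .
\]
As $t\to\infty$ we have $U'(t)\to\infty$. By \eqref{e:r} and the bound on
$\Psi$, each of $r$, $r'$, $U'r'$ and $\P(Y>U')$ tends to zero. Also $p\to1$
and $p',p''\to0$. Hence
\[
(U-B)''=\big(\log(p+r)\big)''=\vartheta U''+o(1),\qquad
\text{where }0\le\vartheta(t)\to0 .
\]
Since $U''\ge-L/2$, this implies (c).
\end{proof}

\subsection{The remaining compact region}

\begin{proof}[Proof of Lemma~\ref{l:near}]
Choose $T$ with $P''\ge0$ on $[T,\infty)$. Let $\chi\colon\R\to[0,1]$ be even,
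continuous, compactly supported and equal to $1$ on $[-T,T]$. Let $R$ be an
even function with $R''=\chi P''$. Then $0\le(P-R)''\le(P'')_+$, so it is
enough to arrange that $|A''-R''|\le\sigma$.

On $[0,T]$ we have $R'=P'\ge0$, and $R'$ is non-decreasing afterwards. So
$g=\e^{-R}$ is non-increasing on $[0,\infty)$. Because $R''$ is continuous
with compact support, $\ell=\sup|R'|$ is finite, and $g'/g$ and $g''/g$ are
bounded and uniformly continuous. For $h,v>0$ set
\[
g_h=g(\infty)+\sum_{j\ge1}\big(g(jh)-g((j+1)h)\big)\1_{[-jh,jh]},
\qquad \e^{-A}=g_h*\gamma_v .
\]
The non-zero terms of $g_h$, convolved with $\gamma_v$, define the functions
$\e^{-A_j}$. They are even and smooth. They are log-concave, being
convolutions of log-concave functions \cite{Pre}. Moreover
$\e^{t^2/(2v)-A_j(t)}$ is the Laplace transform of a positive measure, and so
is log-convex. Thus $0\le A_j''\le1/v$.

For $k=0,1,2$ write
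\[
\frac{(\e^{-A})^{(k)}-g^{(k)}}{g}
=\frac{g^{(k)}*\gamma_v-g^{(k)}}{g}+\frac{(g_h-g)*\gamma_v^{(k)}}{g}.
\]
We have $\e^{-\ell|s|}\le g(t+s)/g(t)\le\e^{\ell|s|}$. Together with the
uniform continuity of $g^{(k)}/g$, this shows that the first term tends to
zero uniformly as $v\to0$. Since $|g_h-g|\le\ell hg$, the second term is at
most $\ell h\int\e^{\ell|s|}|\gamma_v^{(k)}(s)|\,\d s$ in absolute value.
Choosing first $v$ and then $h$ small gives $|A''-R''|\le\sigma$ on $\R$.
\end{proof}

\section{Extended gradient Gibbs measures}\label{s:extended}

From now on $d\ge2$ and $V$ satisfies \eqref{e:mixture}.

\subsection{Definitions and notation}\label{s:notation}

A bond is a pair $b=(x,i)$, standing for the edge from $x$ to $x+e_i$. We
write $\nabla\phi(x,i)=\nabla_i\phi(x)=\phi(x+e_i)-\phi(x)$, and $\nabla_i^*$
for the adjoint of $\nabla_i$. For functions on sites or on bonds, $g\cdot g'$
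and $|g|$ are the $\ell^2$ product and norm. Shifts act by
$(\tau_x\eta)(y,i)=\eta(x+y,i)$. For finite $\Lambda\subset\Z^d$, let
$\Lambda^*$ be the set of bonds with an endpoint in $\Lambda$. Let
$\Lambda_n=[-n,n]^d\cap\Z^d$.

A \emph{gradient Gibbs measure} is a law $\mu$ on configurations of the form
$\eta=\nabla\phi$ with the following property. For each finite $\Lambda$,
given $\eta$ off $\Lambda^*$, the law of $\eta$ has density proportional to
$\exp(-\sum_{b\in\Lambda^*}V(\eta(b)))$ on the affine space of compatible
configurations. By consistency it suffices to require this for boxes. The
measure is \emph{tempered} if $\E_\mu\eta(b)^2<\infty$ for all $b$, and has
\emph{zero tilt} if $\E_\mu\eta(b)=0$ for all $b$. Invariance and ergodicity
refer to the group $(\tau_x)_{x\in\Z^d}$.

The complement of a box $\Lambda$ is connected. So the compatible
configurations are
\begin{equation}\label{e:fibre}
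\nabla\psi+\nabla\varphi,\qquad\varphi\in\R^\Lambda,
\end{equation}
where $\varphi$ is extended by zero and $\psi$ is any function with
$\nabla\psi=\eta$ off $\Lambda^*$.

\subsection{The extended measure}

Let $\mu$ be admissible. Sample $\eta$ from $\mu$, and then sample the
$\kappa(b)$ independently with laws
$\e^{V(\eta(b))-V_\kappa(\eta(b))}\rho(\d\kappa)$. Denote the law of
$(\eta,\kappa)$ by $\P$, and put
\[
a(b)=V_{\kappa(b)}''(\eta(b))\in[c_V,C_V].
\]
Let $\cT_\Lambda$ be the $\sigma$-field generated by all of $\kappa$ and by
$\eta$ off $\Lambda^*$. The following lemma is proved as in \cite{BS}.

\begin{lemma}\label{l:ext}
The measure $\P$ is shift-invariant and ergodic. For a box $\Lambda$, the
conditional law of $\varphi$ in \eqref{e:fibre} given $\cT_\Lambda$ has
density proportional to $\e^{-H}$, where
\begin{equation}\label{e:H}
H(\varphi)=\sum_{b\in\Lambda^*}
V_{\kappa(b)}\big(\nabla\psi(b)+\nabla\varphi(b)\big).
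\end{equation}
\end{lemma}

\begin{proof}
Invariance is immediate. Let $X,X'$ be bounded local functions, with
conditional expectations $\bar X,\bar X'$ given $\eta$. For large $|x|$,
conditional independence gives
$\E[X\,(X'\circ\tau_x)]=\E_\mu[\bar X\,(\bar X'\circ\tau_x)]$. The average of
the right-hand side over $x\in\Lambda_n$ tends to $\E X\,\E X'$ because $\mu$
is ergodic. Hence $\P$ is ergodic.

Given $(\eta,\kappa)$ off $\Lambda^*$, the pair
$(\varphi,\kappa|_{\Lambda^*})$ has density proportional to $\e^{-H}$ with
respect to $\d\varphi\otimes\rho^{\otimes\Lambda^*}$, since the factors
$\e^{\pm V}$ cancel. Now condition on $\kappa|_{\Lambda^*}$ as well.
\end{proof}

\section{Helffer--Sj\"ostrand representation and Brascamp--Lieb inequality}
\label{s:HS}

This section is classical \cite{HS,BL}. Since our Hamiltonians are only $C^2$,
we include the proof, using a density argument as in \cite{CFM}.

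Let $\Lambda$ be a finite set. Let $H\in C^2(\R^\Lambda)$ have Hessian $H''$
bounded above and below by positive constants, and let $\nu$ be the
probability measure proportional to $\e^{-H}$. Write
$\partial_x=\partial/\partial\varphi(x)$ and $\partial=(\partial_x)_{x\in\Lambda}$.
For vector fields $z,w\in W^{1,2}(\nu)^\Lambda$ put
\[
\cE(z,w)=\nu\Big(z\cdot H''w
+\sum_{x,y\in\Lambda}\partial_yz(x)\,\partial_yw(x)\Big).
\]
This is an equivalent scalar product on $W^{1,2}(\nu)^\Lambda$, and smooth
compactly supported fields are dense in this space.

\begin{lemma}\label{l:HS}
For $G\in W^{1,2}(\nu)$ there is a unique $z\in W^{1,2}(\nu)^\Lambda$ with
$\cE(z,w)=\nu(\partial G\cdot w)$ for all $w$. It satisfies
\[
\cE(z,z)=\Var_\nu G,\qquad
\Cov_\nu(F,G)=\nu(\partial F\cdot z)\quad\text{for all }F\in W^{1,2}(\nu).
\]
\end{lemma}

\begin{proof}
Let $\delta w=\sum_x(w(x)\partial_xH-\partial_xw(x))$. For smooth compactly
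supported fields, integration by parts gives
$\nu(F\,\delta w)=\nu(\partial F\cdot w)$ and
\[
\nu(\delta z\,\delta w)=\nu\Big(z\cdot H''w
+\sum_{x,y}\partial_yz(x)\,\partial_xw(y)\Big).
\]
Thus $\nu((\delta w)^2)\le\cE(w,w)$, and both identities extend to all
$z,w\in W^{1,2}(\nu)^\Lambda$. If $z$ is a gradient, the second one reads
$\nu(\delta z\,\delta w)=\cE(z,w)$.

The functions $\delta\partial g$ with $g\in C_c^\infty$ are dense among the
mean-zero functions in $L^2(\nu)$. Indeed, if $u$ is orthogonal to all of
them, then $\Delta(u\e^{-H})=-\dv(u\e^{-H}\partial H)$ in distributions, so
$u\in W^{1,2}_{\mathrm{loc}}$. Testing with $\chi^2u$, for a cut-off $\chi$,
gives $\nu(\chi^2|\partial u|^2)\le4\nu(u^2|\partial\chi|^2)$. Letting
$\chi\uparrow1$ shows that $u$ is constant.

Choose $g_n$ with $\delta\partial g_n\to G-\nu(G)$ in $L^2(\nu)$. Then
$\partial g_n$ is a Cauchy sequence for $\cE$. Its limit $z$ satisfies
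$\delta z=G-\nu(G)$ and $\cE(z,w)=\nu(\delta z\,\delta w)$ for all $w$, and the
claims follow. Uniqueness holds because $\cE$ is a scalar product.
\end{proof}

For $H$ as in \eqref{e:H} we have
$w\cdot H''w=\sum_ba(b)\nabla w(b)^2\ge c_V|\nabla w|^2$. Suppose that
$\partial G\cdot w=g\cdot\nabla w$ for all $w$, where $g$ is a function on
bonds that may depend on $\varphi$. Then
$\Var_\nu G=\cE(z,z)=\nu(g\cdot\nabla z)$, and Cauchy--Schwarz gives the
Brascamp--Lieb inequality
\begin{equation}\label{e:BL}
\Var_\nu G\le c_V^{-1}\,\nu(|g|^2).
\end{equation}
Adding a linear term to $H$ does not change $H''$. So for deterministic $g$,
\eqref{e:BL} bounds the second derivative of
$\lambda\mapsto\log\nu(\e^{\lambda g\cdot\eta})$ by $|g|^2/c_V$, and hence
\begin{equation}\label{e:BLexp}
\nu\big(\e^{g\cdot\eta-\nu(g\cdot\eta)}\big)\le\e^{|g|^2/(2c_V)} .
\end{equation}

\section{Existence and exponential bounds}\label{s:exist}

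\subsection{Existence of an admissible measure}

\begin{proof}[Proof of Theorem~\ref{t:exist}(a)]
Consider the model on the torus $(\Z/n\Z)^d$ with $\phi(0)=0$, and let $\mu_n$
be the law of the periodic extension of $\nabla\phi$. It is shift-invariant.
By \eqref{e:mixture}, it is a mixture of even measures to which \eqref{e:BL}
applies. So for finitely supported $g$ and large $n$,
\begin{equation}\label{e:torus}
\E_{\mu_n}(g\cdot\eta)^2\le|g|^2/c_V .
\end{equation}
Hence $(\mu_n)$ is tight, and any limit point $\mu$ is shift-invariant and
satisfies \eqref{e:torus}. The potential $V$ is continuous and
$V(s)\ge V(0)+c_Vs^2/2$. So the Gibbs kernel of a box preserves bounded
continuous local functions, and $\mu$ is a gradient Gibbs measure.

Almost every ergodic component of a shift-invariant gradient Gibbs measure is
again a gradient Gibbs measure; see \cite[Theorem 14.17]{Geo} and
\cite[Chapter 3]{She}. By \eqref{e:torus}, almost every component of $\mu$ is
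tempered. The averages $|\Lambda_n|^{-1}\sum_{x\in\Lambda_n}\eta(x,i)$
converge to the tilt of the component by the ergodic theorem, and they tend to
zero in $L^2(\mu)$ by \eqref{e:torus}. So almost every component is
admissible.
\end{proof}

\subsection{The conditional mean and the exponential bound}

We return to an arbitrary admissible $\mu$ and its extension $\P$.

\begin{lemma}\label{l:mean}
For every bond $b$, $\E[\eta(b)\mid\cT_{\Lambda_n}]\to0$ in $L^2(\P)$ as
$n\to\infty$.
\end{lemma}

\begin{proof}
Let $\Lambda=\Lambda_n$ and $m_n(b)=\E[\eta(b)\mid\cT_\Lambda]$. In this proof
all $\ell^2$ norms are taken over $\Lambda^*$.

\step{Step 1: Dependence on the boundary data}
Fix $\kappa$ and any $\psi$ as in \eqref{e:fibre}. For $s\in[0,1]$, let
$\nu_s$ be the measure defined by \eqref{e:H} with $s\psi$ in place of $\psi$.
For a function $g$ on $\Lambda^*$,
\[
\frac{\d}{\d s}\nu_s(g\cdot\nabla\varphi)
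=-\Cov_{\nu_s}\Big(g\cdot\nabla\varphi,\;\sum_{b\in\Lambda^*}
V_{\kappa(b)}'\big(s\nabla\psi(b)+\nabla\varphi(b)\big)\nabla\psi(b)\Big).
\]
By \eqref{e:BL}, the two arguments have variances at most $|g|^2/c_V$ and
$C_V^2|\nabla\psi|^2/c_V$. Also $\nu_0(\nabla\varphi)=0$, because the
$V_\kappa$ are even. Integrating in $s$ and using
$m_n=\nabla\psi+\nu_1(\nabla\varphi)$, we obtain
\begin{equation}\label{e:lip}
|m_n|\le(1+C_V/c_V)\,|\nabla\psi| .
\end{equation}
This bound is deterministic, so we may choose $\psi$ depending on all of
$\eta$.

\step{Step 2: An extension with small energy}
Write $\eta=\nabla\phi$ and
$\phi^N(x)=|\Lambda_N|^{-1}\sum_{y\in\Lambda_N}\phi(x+y)$. Then $\nabla\phi^N$
is a box average of $\eta$. Since $\mu$ is admissible, the mean ergodic
theorem gives $\theta_N:=\sum_i\E(\nabla_i\phi^N(0))^2\to0$. The field
$\phi-\phi^N$ is stationary and square integrable, as its value at a site is a
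fixed finite linear combination of nearby gradients. Take $\psi=\phi^N$ in
$\Lambda$ and $\psi=\phi$ outside. Counting interior and boundary bonds
separately,
\[
\E|\nabla\psi|^2\le\theta_N|\Lambda_n|+C_Nn^{d-1}.
\]
As $N$ is arbitrary, \eqref{e:lip} shows that $\E|m_n|^2=o(|\Lambda_n|)$.

\step{Step 3: Conclusion}
By backward martingale convergence, $m_n(b)$ converges in $L^2$ to
$m(b)=\E[\eta(b)\mid\cT]$, where $\cT=\bigcap_n\cT_{\Lambda_n}$. The
$\sigma$-field $\cT$ is preserved by shifts, so $m$ is stationary. By Jensen's
inequality,
$|\Lambda_n|\sum_i\E\,m(0,i)^2\le\E|m_n|^2=o(|\Lambda_n|)$. Hence $m=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exist}(b)]
Lemma~\ref{l:ext} and \eqref{e:BLexp} give
$\E\exp(g\cdot\eta-\E[g\cdot\eta\mid\cT_{\Lambda_n}])\le\e^{|g|^2/(2c_V)}$.
Let $n\to\infty$, using Lemma~\ref{l:mean} and Fatou's lemma.
\end{proof}

\section{Scaling limit}\label{s:limit}

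\subsection{The effective matrix}

For a site $y$ let
\[
\partial_yX(\eta,\kappa)
=\frac{\d}{\d t}\Big|_{t=0}X(\eta+t\nabla\1_y,\kappa),
\]
understood as a distributional derivative on almost every such line. Its
domain consists of all $X\in L^2(\P)$ with $\partial_yX\in L^2(\P)$. The
conditional densities in Lemma~\ref{l:ext} are positive and continuous. Hence
$\partial_y$ is a closed operator, and so its graph is weakly closed. By
Fubini's theorem it agrees, in any box containing $y$, with the weak
derivative $\partial_y$ of Section~\ref{s:HS}. Note that
$\partial_y(X\circ\tau_x)=(\partial_{y-x}X)\circ\tau_x$.

Let $\cH=L^2\big(\P;\ell^2(\{1,\dots,d\}\sqcup\Z^d)\big)$, with scalar product
$\langle\cdot,\cdot\rangle$. An element $Y$ has components $Y_i$, indexed by
directions, and $Y_y$, indexed by sites. We view $\R^d$ as the subspace of
those $Y$ with constant $Y_i$ and $Y_y=0$. Let $\cD$ be the space of
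$X\in L^2(\P)$ with $\sum_y\E(\partial_yX)^2<\infty$. For $X\in\cD$ and
$Y\in\cH$ define $DX,\ S_xY,\ AY\in\cH$ by
\begin{align*}
(DX)_i&=X\circ\tau_{e_i}-X, & (S_xY)_i&=Y_i\circ\tau_x, & (AY)_i&=a(0,i)Y_i,\\
(DX)_y&=\partial_yX, & (S_xY)_y&=Y_{y-x}\circ\tau_x, & (AY)_y&=Y_y .
\end{align*}
The operator $A$ is symmetric, bounded and coercive. The $S_x$ form a unitary
group, and $S_xDX=D(X\circ\tau_x)$.

\begin{lemma}\label{l:cell}
There is a symmetric matrix $q\ge c_V\,\mathrm{Id}$ with the following
property. Suppose that $Y\in\cH$ satisfies
\begin{equation}\label{e:cell}
(S_{e_j}-1)Y\in D\cD\quad\text{for all }j,\qquad
\langle AY,DX\rangle=0\quad\text{for all }X\in\cD .
\end{equation}
Then $\E[a(0,i)Y_i]=\sum_jq_{ij}\,\E Y_j$ for all $i$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the closure of $D\cD$. Every $Y\in\mathcal P$ has
$\E Y_i=0$. For $p\in\R^d$ let $\Phi^p$ be the unique element of
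$p+\mathcal P$ with $A\Phi^p\perp\mathcal P$. It depends linearly on $p$.
Define $q$ by $p'\cdot qp=\langle A\Phi^p,\Phi^{p'}\rangle$. This matrix is
symmetric, and $p\cdot qp\ge c_V\sum_i(\E\Phi_i^p)^2=c_V|p|^2$.

Let $Y$ satisfy \eqref{e:cell}. The space $D\cD$ is invariant under the $S_x$,
so telescoping gives $Y-S_xY\in D\cD$ for all $x$. By the mean ergodic
theorem, the averages of $S_xY$ over $x\in\Lambda_n$ converge to an invariant
vector $p\in\cH$, and $Y-p\in\mathcal P$. The components $p_i$ are constant by
ergodicity of $\P$. The components $p_y$ vanish, because their $L^2$ norms are
all equal and are square summable. Thus $p\in\R^d$, $p_j=\E Y_j$ and
$Y=\Phi^p$. Finally
$\E[a(0,i)Y_i]=\langle A\Phi^p,e_i\rangle
=\langle A\Phi^p,\Phi^{e_i}\rangle=(qp)_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:limit}}

For $h\in C_c^\infty(\R^d)$ let $h_\eps(x)=\eps^{d/2}h(\eps x)$, and write
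$h_{,i}$ for the partial derivatives of $h$. Then $|h_\eps|\to\|h\|_{L^2}$,
and
\begin{equation}\label{e:taylor}
\eps^{-1}\nabla_ih_\eps=(h_{,i})_\eps+O(\eps),\qquad
\eps^{-1}\nabla_i^*h_\eps=-(h_{,i})_\eps+O(\eps)\qquad\text{in }\ell^2 .
\end{equation}
For a vector field $f$ put $f_\eps(x,i)=(f_i)_\eps(x)$, so that
$F_\eps=f_\eps\cdot\eta$. With $q$ from Lemma~\ref{l:cell} and the unitary
Fourier transform, let
\[
\fQ(f,g)=\int_{\R^d}
\frac{(k\cdot\hat f(k))\,\overline{(k\cdot\hat g(k))}}{k\cdot qk}\,\d k .
\]
This bilinear form is bounded on $L^2(\R^d,\R^d)$, and $\fQ(f,f)=\fQ_f$.

Fix $f$ and $\lambda$. Let $G=\e^{\lambda F_\eps}$ and
$\Theta_\eps(\lambda)=\E G$. By \eqref{e:subgauss}, $\E G^2$ is bounded
uniformly in $\eps\le1$. We will show that
\begin{equation}\label{e:ode}
\Theta_\eps'(\lambda)=\lambda\,\fQ_f\,\Theta_\eps(\lambda)+o(1)
\qquad\text{as }\eps\to0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:limit}]\leavevmode

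\step{Step 1: The Helffer--Sj\"ostrand equation in a large box}
By Lemma~\ref{l:mean}, we can choose $\Lambda=\Lambda_{n(\eps)}$ so large that
$n(\eps)\ge\eps^{-2}$ and $\|\E[F_\eps\mid\cT_\Lambda]\|_{L^2}\le\eps$. Apply
Lemma~\ref{l:HS} to $G$ under the conditional law given $\cT_\Lambda$, and
extend the resulting field $z$ by zero outside $\Lambda$. This field is
jointly measurable, since it is the limit of Galerkin approximations built
from one fixed countable family of test fields. We have
$\partial F_\eps\cdot w=f_\eps\cdot\nabla w$. Taking expectations in
Lemma~\ref{l:HS} therefore gives
\begin{equation}\label{e:deriv}
\Theta_\eps'(\lambda)=\E[F_\eps G]=\E[f_\eps\cdot\nabla z]+O(\eps),
\end{equation}
and
\begin{equation}\label{e:HS}
\E\Big[\sum_ba(b)\nabla z(b)\nabla w(b)
+\sum_{x,y\in\Lambda}\partial_yz(x)\,\partial_yw(x)\Big]
=\lambda\,\E[G\,f_\eps\cdot\nabla w]
\end{equation}
for all fields $w$ that vanish outside $\Lambda$ and have $w(x)\in\cD$ for
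every $x$. Define $Z(x)\in\cH$ by
\[
Z(x)_i=\nabla_iz(x),\qquad Z(x)_y=\1_{y\in\Lambda}\,\partial_yz(x).
\]
The identity $\cE(z,z)=\Var_\nu G$ yields
\begin{equation}\label{e:energy}
\sum_x\|Z(x)\|^2\le\E G^2/\min(1,c_V)=O(1).
\end{equation}

\step{Step 2: Weak limits}
For $h\in C_c^\infty(\R^d)$ set
\[
Y^\eps(h)=\sum_xh_\eps(x)\,S_{-x}Z(x)\in\cH .
\]
By \eqref{e:energy} and Cauchy--Schwarz, $Y^\eps=Y^\eps(h)$ is bounded in
$\cH$. Let $Y$ be a weak limit along a sequence $\eps\to0$. We claim that $Y$
satisfies \eqref{e:cell}.

For the first condition, shift the summation index and use
$|\nabla_jh_\eps|=O(\eps)$ to get
\[
(S_{e_j}-1)Y^\eps=\sum_xh_\eps(x)\,S_{-x}\big(Z(x+e_j)-Z(x)\big)+O(\eps)
\quad\text{in }\cH .
\]
The $i$-component of the sum is
$\sum_xh_\eps(x)(\nabla_j\nabla_iz(x))\circ\tau_{-x}$, which is symmetric in
$i$ and $j$. So in the limit
$((S_{e_j}-1)Y)_i=((S_{e_i}-1)Y)_j=Y_j\circ\tau_{e_i}-Y_j$. Next fix a site
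$y$. For small $\eps$ we have $x+y\in\Lambda$ whenever $h_\eps(x)\ne0$, and the
$y$-component of the sum is then
\[
\sum_xh_\eps(x)\big(\partial_{x+y}\nabla_jz(x)\big)\circ\tau_{-x}
=\partial_yY_j^\eps .
\]
The graph of $\partial_y$ is weakly closed, so
$((S_{e_j}-1)Y)_y=\partial_yY_j$. Hence $Y_j\in\cD$ and $(S_{e_j}-1)Y=DY_j$.

For the second condition, take $X\in\cD$ and test \eqref{e:HS} with
$w(x)=h_\eps(x)\,X\circ\tau_x$. Then
\[
\nabla_iw(x)=h_\eps(x)(S_xDX)_i+\nabla_ih_\eps(x)\,X\circ\tau_{x+e_i},\qquad
\partial_yw(x)=h_\eps(x)(S_xDX)_y .
\]
By shift-invariance and \eqref{e:energy}, the left-hand side of \eqref{e:HS}
equals $\langle AY^\eps,DX\rangle+O(\eps)$. The right-hand side is $O(\eps)$:
summation by parts and \eqref{e:taylor} give
$|f_\eps\cdot\nabla w|\le C\eps|w|$, while $\E|w|^2$ and $\E G^2$ are bounded.
Hence $\langle AY,DX\rangle=0$, and the claim is proved.

Lemma~\ref{l:cell} thus applies to every weak limit point. It follows that
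$\E[a(0,i)Y_i^\eps(h)]-\sum_jq_{ij}\E Y_j^\eps(h)\to0$, that is,
\begin{equation}\label{e:flux}
\sum_xh_\eps(x)\,\E\Big[a(x,i)\nabla_iz(x)-\sum_jq_{ij}\nabla_jz(x)\Big]
\longrightarrow0\qquad\text{for all }h\text{ and }i.
\end{equation}

\step{Step 3: The homogenised equation}
For $g\in C_c^\infty(\R^d,\R^d)$ let
\[
\ell_\eps(g)=\E[g_\eps\cdot\nabla z]-\lambda\,\Theta_\eps(\lambda)\,\fQ(f,g).
\]
By \eqref{e:energy}, $\limsup_{\eps\to0}|\ell_\eps(g)|\le C\|g\|_{L^2}$. We
check that $\ell_\eps(g)\to0$ for two kinds of fields.

First let $g=q\grad u$ with $u\in C_c^\infty(\R^d)$. Test \eqref{e:HS} with the
deterministic field $w=\eps^{-1}u_\eps$. By \eqref{e:taylor} and
\eqref{e:flux} with $h=u_{,i}$, the left-hand side is
$\E[g_\eps\cdot\nabla z]+o(1)$. The right-hand side is
$\lambda\Theta_\eps(\lambda)\int f\cdot\grad u+o(1)$, and
$\int f\cdot\grad u=\fQ(f,g)$ by Plancherel's theorem. So $\ell_\eps(g)\to0$.

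Next let $g_i=\sum_js_{ij,j}$, where $s_{ij}=-s_{ji}\in C_c^\infty(\R^d)$. Then
$\dv g=0$, so $\fQ(f,g)=0$. By \eqref{e:taylor}, $g_\eps$ is within $O(\eps)$
in $\ell^2$ of the field $-\eps^{-1}\sum_j\nabla_j^*(s_{ij})_\eps$. This field
is orthogonal to $\nabla z$, because
$\sum_{i,j}(s_{ij})_\eps\cdot\nabla_j\nabla_iz=0$. So again
$\ell_\eps(g)\to0$.

The two kinds of fields span a dense subspace of $L^2(\R^d,\R^d)$. Indeed, if
$v$ is orthogonal to all of them, then for almost every $k$ the vector
$\hat v(k)$ is parallel to $k$ and satisfies $k\cdot q\hat v(k)=0$. This
forces $v=0$. Therefore $\ell_\eps(f)\to0$, which together with
\eqref{e:deriv} proves \eqref{e:ode}.

\step{Step 4: Conclusion}
By \eqref{e:subgauss}, $\Theta_\eps$ and $\Theta_\eps'$ are bounded on compact
sets, uniformly in $\eps\le1$. Since \eqref{e:ode} holds for every $\lambda$,
dominated convergence gives
\[
\Theta_\eps(\lambda)\,\e^{-\lambda^2\fQ_f/2}-1
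=\int_0^\lambda\big(\Theta_\eps'(t)-t\,\fQ_f\,\Theta_\eps(t)\big)\,
\e^{-t^2\fQ_f/2}\,\d t\longrightarrow0 .
\]
This is \eqref{e:limit}. Convergence of the Laplace transforms implies
convergence in law.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACDS} S.~Andres, A.~Chiarini, J.-D.~Deuschel and M.~Slowik. Quenched
invariance principle for random walks with time-dependent ergodic degenerate
weights. \emph{Ann. Probab.} 46 (2018).

\bibitem{AW} S.~Armstrong and W.~Wu. $C^2$ regularity of the surface tension
for the $\nabla\phi$ interface model. \emph{Comm. Pure Appl. Math.} 75 (2022).

\bibitem{BB} R.~Bauerschmidt and T.~Bodineau. A very simple proof of the LSI
for high temperature spin systems. \emph{J. Funct. Anal.} 276 (2019).

\bibitem{BK} M.~Biskup and R.~Koteck\'y. Phase coexistence of gradient Gibbs
states. \emph{Probab. Theory Related Fields} 139 (2007).

\bibitem{BS} M.~Biskup and H.~Spohn. Scaling limit for a class of gradient
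fields with nonconvex potentials. \emph{Ann. Probab.} 39 (2011).

\bibitem{BMW} A.~Bourgeat, A.~Mikeli\'c and S.~Wright. Stochastic two-scale
convergence in the mean and applications. \emph{J. Reine Angew. Math.} 456
(1994).

\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb. On extensions of the
Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for
log concave functions, and with an application to the diffusion equation.
\emph{J. Funct. Anal.} 22 (1976).

\bibitem{BCS} S.~Buchholz, C.~Cotar and F.~Schweiger. Gradient Gibbs measures
with non-convex potentials and the universality class of the Gaussian Free
Field. arXiv:2608.14526 (2026).

\bibitem{CFM} D.~Cordero-Erausquin, M.~Fradelizi and B.~Maurey. The (B)
conjecture for the Gaussian measure of dilates of symmetric convex sets and
related problems. \emph{J. Funct. Anal.} 214 (2004).

\bibitem{CD} C.~Cotar and J.-D.~Deuschel. Decay of covariances, uniqueness of
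ergodic component and scaling limit for a class of $\nabla\phi$ systems with
non-convex potential. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 48
(2012).

\bibitem{CK} C.~Cotar and C.~K\"ulske. Uniqueness of gradient Gibbs measures
with disorder. \emph{Probab. Theory Related Fields} 162 (2015).

\bibitem{DD} T.~Delmotte and J.-D.~Deuschel. On estimating the derivatives of
symmetric diffusions in stationary random environment, with applications to
$\nabla\phi$ interface model. \emph{Probab. Theory Related Fields} 133 (2005).

\bibitem{FS} T.~Funaki and H.~Spohn. Motion by mean curvature from the
Ginzburg--Landau $\nabla\phi$ interface model. \emph{Comm. Math. Phys.} 185
(1997).

\bibitem{Geo} H.-O.~Georgii. \emph{Gibbs Measures and Phase Transitions}.
Second edition, De Gruyter, 2011.

\bibitem{GOS} G.~Giacomin, S.~Olla and H.~Spohn. Equilibrium fluctuations for
$\nabla\varphi$ interface model. \emph{Ann. Probab.} 29 (2001).

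\bibitem{HS} B.~Helffer and J.~Sj\"ostrand. On the correlation for Kac-like
models in the convex case. \emph{J. Stat. Phys.} 74 (1994).

\bibitem{NS} A.~Naddaf and T.~Spencer. On homogenization and scaling limit of
some gradient perturbations of a massless free field. \emph{Comm. Math. Phys.}
183 (1997).

\bibitem{NV} S.~Neukamm and M.~Varga. Stochastic unfolding and homogenization
of spring network models. \emph{Multiscale Model. Simul.} 16 (2018).

\bibitem{PV} G.~C.~Papanicolaou and S.~R.~S.~Varadhan. Boundary value problems
with rapidly oscillating random coefficients. In \emph{Random Fields
(Esztergom, 1979)}, North-Holland, 1981.

\bibitem{Pre} A.~Pr\'ekopa. On logarithmic concave measures and functions.
\emph{Acta Sci. Math. (Szeged)} 34 (1973).

\bibitem{Sel} M.~Sellke. Localization of random surfaces with monotone
potentials and an FKG-Gaussian correlation inequality. Preprint (2024).

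\bibitem{She} S.~Sheffield. Random surfaces. \emph{Ast\'erisque} 304 (2005).

\end{thebibliography}

\end{document}
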